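\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\numberwithin{equation}{section}

\title{NARROW ESCAPE: The circular disk is the fastest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider reflected Brownian motion in a planar domain, possibly
crowded with obstacles, which escapes through an absorbing arc placed
uniformly at random on the outer boundary. We prove that among all
domains of a given area, the disk alone has the smallest mean escape
time. If the area is $\pi R^2$, the outer perimeter is $L$, and the
arc has length $2\eps R$, then this time is at least
\[
\frac{R^2}{D}\left[\log\frac1{\sin(\eps/2)}+\frac18
+\frac15\log\frac{L}{2\pi R}\right],
\]
where $D$ is the diffusion coefficient. The first two terms are the
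exact value for the disk. The inequality has no error term, and it
holds for all $\eps$ below an absolute constant, whatever the shape of
the domain. Spherical caps have the same extremal property among
simply connected surfaces whose curvature is bounded above. We also
show that the constant $2\log2$ in the maximal exit time from the disk
is extremal, and that the disk is the only smooth simply connected
planar domain in which the first two terms of the escape time do not
depend on the position of the window.
\end{abstract}

\section{Introduction}

A Brownian particle confined by a reflecting wall needs a long time to
find a small absorbing window. The calculation of this time, known as
the narrow escape problem, is a mixed Dirichlet-Neumann boundary value
problem. Its two-dimensional version was introduced in \cite{HS} as a
model of a receptor that leaves a corral on a cell membrane. To
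leading order, the mean first passage time (MFPT) from a smooth domain
depends on the domain only through its area. This term grows only
logarithmically as the window shrinks, so the next term, which carries
the effect of the shape, is of comparable size in practice. Singer,
Schuss and Holcman \cite{SSH2} found it for a disk of radius $R$ with
a window of length $2\eps R$. For a uniformly distributed starting
point and for the worst starting point they obtained, respectively,
\begin{equation}\label{disk}
\frac{R^2}{D}\left[\log\frac1\eps+\log2+\frac18+O(\eps)\right],\qquad
\frac{R^2}{D}\left[\log\frac1\eps+2\log2+O(\eps)\right],
\end{equation}
where $D$ is the diffusion coefficient.

The disk has since been solved for every $\eps$ \cite{CC}. In a
general smooth domain the second term has been expressed through the
regular part of the Neumann function \cite{Pillay,CF,AKKL}; see
\cite{CLNV,DLNN} for recent refinements. For simply connected domains
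there is an exact formula in terms of the Riemann map
\cite{Grebenkov}. These results treat one domain at a time. The
optimization of windows in a fixed domain is studied in
\cite{Denzler,Pillay}, and nearly circular and elliptic domains with
interior traps are studied in \cite{IWMW}. In this paper we compare
all shapes, and find the one from which escape is fastest. The
position of the window has to be averaged in such a comparison,
because a window at a corner changes even the leading term
\cite{SSH3}.

The problem is formulated as follows. The particle diffuses in a
region $\Omega$ of area $A$, which is of one of two kinds.
\begin{itemize}
\item[(P)] $\Omega$ is a bounded planar Lipschitz domain. Its outer
boundary encloses a Jordan domain $\Omega^*$, and
$\Omega^*\setminus\Omega$ consists of reflecting obstacles. We set
$K=0$.
\item[(S)] $\Omega=\Omega^*$ is a smooth Riemannian surface
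diffeomorphic to a closed disk. Its Gaussian curvature is at most $K$,
where $K\ge0$ and $KA<4\pi$.
\end{itemize}
Let $L$ be the length of $\p\Omega^*$. Let $B$ be the planar disk of
area $A$ if $K=0$, and the spherical cap of area $A$ and curvature $K$
if $K>0$. Its perimeter is $L_0=\sqrt{4\pi A-KA^2}$. By the
isoperimetric inequality (Bol's inequality on surfaces \cite{Bandle}),
\[
Q=\frac{L^2}{L_0^2}\ge1,
\]
with equality only if $\Omega$ is isometric to $B$. The window is an
arc of $\p\Omega^*$ of length $\eps L_0/\pi$, which on $\p B$ would
subtend the angle $2\eps$. We write $E\tau$ for the MFPT from a
uniformly distributed starting point, $\av{E\tau}$ for its average
over the position of the window with respect to arclength, and
$E\tau_B$ for its value in $B$.

The two closest precedents known to us are Hersch's bound for the sum
of the three reciprocal mixed eigenvalues of a three-sided membrane
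\cite{Hersch}, and Morpurgo's theorem that the round sphere minimizes
the averaged regular part of the Green function \cite{Morpurgo}. The
latter is interpreted in \cite{DS} as a statement about infinitesimal
targets. We take from Morpurgo the idea of using a sharp logarithmic
inequality, here that of Lebedev and Milin and its refinement in
\cite{OPS,Widom}. There are two further difficulties. First, part of
the escape time is spent in reaching the wall, and the disk
\emph{maximizes} this part. We control it by the method of parallel
curves \cite{Polya,PW}. Second, the errors in the narrow escape
expansions depend on the domain, so they do not compare all domains at
any fixed $\eps$. We work instead with the exact flux through each
window, and estimate the average of these fluxes.

Our main result is that \emph{there is an absolute constant $\eps_0>0$
such that for every $\Omega$ of kind {\rm(P)} or {\rm(S)} and every
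$0<\eps\le\eps_0$,}
\begin{equation}\label{main}
\av{E\tau}\ \ge\ E\tau_B+\frac{A}{10\pi D}\log Q .
\end{equation}
Thus $B$ is the unique minimizer. For a planar domain of area
$\pi R^2$ the inequality reads
\begin{equation}\label{mainplane}
\av{E\tau}\ \ge\ \frac{R^2}{D}\left[\log\frac1{\sin(\eps/2)}+\frac18
+\frac15\log\frac{L}{2\pi R}\right].
\end{equation}
We do not compute $\eps_0$, but we prove the explicit bound
\begin{equation}\label{explicit}
\av{E\tau}\ \ge\ E\tau_B+\frac{A}{\pi D}
\left[\frac15\log Q-\frac\eps2\right]
\quad\mbox{for}\quad 0<\eps\le\frac12 .
\end{equation}

Two further inequalities hold on \emph{every} smooth Riemannian disk,
with no condition on the curvature. For these we measure the window
against the perimeter, and write its length as $\delta L/\pi$. Then
\begin{equation}\label{surface}
\av{E\tau}\ \ge\ \frac{A}{\pi D}
\left[\log\frac1{\sin(\delta/2)}-\frac\delta2\right]
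\quad\mbox{for}\quad 0<\delta\le\frac12 .
\end{equation}
Also, the MFPT $E\tau_{opp}$ from the boundary point that lies half
the perimeter away from the center of the window satisfies
\begin{equation}\label{opposite}
\av{E\tau_{opp}}=\frac{A}{\pi D}
\left[\log\frac1\delta+2\log2+\Lambda+O(\delta)\right],
\qquad \Lambda\ge0,
\end{equation}
where $\Lambda$ and the error depend on $\Omega$. Among planar
domains, $\Lambda=0$ only for the disk. Both constants in
(\ref{disk}) are therefore extremal. The proof that $\Lambda\ge0$ also
settles a conjecture of Tabachnikov \cite{Tab} on centro-affine
curves, of which we know no earlier proof.

Finally, we show that \emph{if the second term of $E\tau$ in a smooth
simply connected planar domain does not depend on the position of the
window, then the domain is a disk.}

The first eigenvalue $\lambda_0$ of the mixed problem for $-D\Delta$
satisfies $E\tau\le1/\lambda_0$. Hence
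(\ref{main})--(\ref{surface}) are also lower bounds for
$\av{1/\lambda_0}$.

\section{Reduction of the mixed boundary value problem}

We take $D=1$. The MFPT $v$ to a window $\Gamma$ is the weak solution
of $\Delta v=-1$ that vanishes on $\Gamma$ and has zero normal
derivative on the rest of $\p\Omega$. Therefore
\begin{equation}\label{var}
A\,E\tau=\int_\Omega v=\max\left\{2\int_\Omega u-\int_\Omega|\nabla u|^2:
\ u\in H^1(\Omega),\ u=0\mbox{ on }\Gamma\right\}.
\end{equation}
The bound on the curvature is not used before Section \ref{s:life}.

We map $\Omega^*$ conformally onto the unit disk $\mathbb D$, and
identify $\Gamma$ with an open arc of the unit circle. Let
$dm=d\theta/2\pi$. The logarithmic potential and energy of a real
measure or distribution $\mu$ on the circle are
\[
U^\mu(z)=\int\log\frac1{|e^{i\theta}-z|}\,d\mu
=\mathrm{Re}\sum_{k=1}^\infty\frac{\hat\mu(k)}{k}z^k,\qquad
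I(\mu)=\sum_{k=1}^\infty\frac{|\hat\mu(k)|^2}{k},
\]
where $\hat\mu(k)=\int e^{-ik\theta}d\mu$. The form $I$ is nonnegative
and is unchanged by adding a multiple of $m$ to $\mu$. Its bilinear
form is $\int U^\mu d\nu$, and
$\int_{\mathbb D}|\nabla U^\mu|^2=\pi I(\mu)$. On distributions of
mass zero, $\sqrt I$ is a Hilbert norm that is invariant under
M\"obius maps of $\mathbb D$.

Let $\sigma$ be the harmonic measure of $\Omega^*$, averaged over
starting points in $\Omega$, so that $\int_\Omega h=A\int h\,d\sigma$
for functions $h$ harmonic in $\Omega^*$. Poincar\'e's inequality
gives $I(\sigma)<\infty$. We call a smooth real density of mass one
with compact support in $\Gamma$ a \emph{flux} through $\Gamma$, and
define
\begin{equation}\label{TW}
T=\max_{w\in H^1_0(\Omega^*)}
\left[2\int_\Omega w-\int_{\Omega^*}|\nabla w|^2\right],\qquad
W(\Gamma)=\inf_\nu I(\nu-\sigma),
\end{equation}
where $\nu$ ranges over the fluxes through $\Gamma$. Neither quantity
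depends on the choice of the conformal map. We claim that
\begin{equation}\label{split}
\frac{\pi E\tau}{A}\ \ge\ \frac{\pi T}{A^2}+W(\Gamma),
\end{equation}
with equality if there are no obstacles. In that case (\ref{split}) is
an energy form of the splitting of the MFPT into the times before and
after the first contact with the wall \cite{Grebenkov}.

To prove (\ref{split}), we restrict (\ref{var}) to
$u\in H^1(\Omega^*)$ and extend the Dirichlet integral to $\Omega^*$.
This can only lower the maximum. We write $u=w+h$, with
$w\in H_0^1(\Omega^*)$ and $h$ harmonic. The two parts are orthogonal,
and $w$ contributes $T$. Since $h=0$ on $\Gamma$, for every flux $\nu$
the contribution of $h$ is
\[
2A\int h\,d(\sigma-\nu)-\int_{\mathbb D}|\nabla h|^2
\le\frac{A^2}{\pi}I(\sigma-\nu).
\]
Conversely, let $\nu_*$ be the point nearest to $\sigma$ in the
closure of the affine space of fluxes. By orthogonality,
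$U^{\sigma-\nu_*}$ equals a constant $c_0$ on $\Gamma$, and its
pairing with $\nu_*$ is $c_0$. The function
\begin{equation}\label{h}
h=\frac A\pi\left(U^{\sigma-\nu_*}-c_0\right)
\end{equation}
vanishes on $\Gamma$ and contributes exactly $A^2W(\Gamma)/\pi$. This
proves (\ref{split}).

The equilibrium measure of the arc $|\theta-c|<\alpha$ is the
probability measure
\begin{equation}\label{omega}
d\omega=\frac{\cos(t/2)\,dt}{2\pi\sqrt{\sin^2(\alpha/2)-\sin^2(t/2)}},
\qquad t=\theta-c.
\end{equation}
Its potential has the constant value $I(\omega)=-\log\sin(\alpha/2)$
on the arc. Hence every $\nu$ of mass one and finite energy on the arc
satisfies
\begin{equation}\label{pyth}
I(\nu)=I(\omega)+I(\nu-\omega).
\end{equation}
In $B$ we have $\sigma=m$ and $\alpha=\eps$, so
\begin{equation}\label{ball}
\frac{\pi E\tau_B}{A}=\frac{\pi T_B}{A^2}+\log\frac1{\sin(\eps/2)}.
\end{equation}
For the planar disk $\pi T_B/A^2=1/8$, in agreement with (\ref{disk})
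and \cite{CC}.

\subsection{The averaged flux}

Let $x\in\mathbb R/2\pi\mathbb Z$ be the arclength on $\p\Omega^*$
multiplied by $2\pi/L$, and let $\theta=\varphi(x)$ be the boundary
correspondence. Both $\varphi$ and its inverse are absolutely
continuous \cite[Chapter 6]{Pommerenke}. The window of length
$\delta L/\pi$ centered at $x$ is
\[
\Gamma_x=(\varphi_-(x),\varphi_+(x)),\qquad
\varphi_\pm(x)=\varphi(x\pm\delta).
\]
We denote its midpoint by $c(x)$ and its half-width by $\alpha(x)$.
Brackets denote the mean over $x$. Then $\av\alpha=\delta$, and each
$\theta$ belongs to $\Gamma_x$ for a fraction
\[
p=\delta/\pi
\]
of the positions $x$.

It is enough to bound $\av{I(\nu_x-\sigma)}$ from below for measurable
families of fluxes $\nu_x$ through $\Gamma_x$ that take finitely many
values. Indeed, one countable list of smooth densities realizes the
infimum in (\ref{TW}) for all arcs. For large $n$, every $\Gamma_x$
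contains the support of one of the first $n$ densities, by
compactness. If $\nu_x$ is the best of these, then
$\av{I(\nu_x-\sigma)}$ decreases to $\av{W(\Gamma_x)}$ as
$n\to\infty$.

Fix such a family. Let $\omega_x$ be the equilibrium measure of
$\Gamma_x$, and let $\eta_x$ be the probability measure on $\Gamma_x$
that is uniform in $\theta$. We write $\bar\nu,\bar\omega,\bar\eta$
for the means of these measures over $x$, and set
\[
J=\av{\log\frac{\sin(\delta/2)}{\sin(\alpha/2)}},\qquad
X=\av{I(\nu_x-\omega_x)}.
\]
The identity
$\av{I(\nu_x-\sigma)}=\av{I(\nu_x)}-I(\bar\nu)+I(\bar\nu-\sigma)$ and
(\ref{pyth}) give
\begin{equation}\label{basic}
\av{I(\nu_x-\sigma)}\ \ge\ \log\frac1{\sin(\delta/2)}+J+X-I(\bar\nu).
\end{equation}
It remains to show that $I(\bar\nu)$ can exceed $J+X$ only slightly.
We use three estimates.

The first expresses the small overlap of the windows. Let $\zeta_x$ be
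an integrable family of densities of mass zero, supported in
$\Gamma_x$, and let $\chi(x)>0$ be a weight. Then
\begin{equation}\label{overlap}
I\bigl(\av{\zeta_x}\bigr)\le2M\av{\frac{I(\zeta_x)}{\chi(x)}},\qquad
M=\sup_\theta\av{\chi(x)\,\mathbf 1_{\theta\in\Gamma_x}}.
\end{equation}
In particular, $M=p$ for $\chi=1$. To see this, let $Z_x$ be the
primitive of $\zeta_x$ that vanishes outside $\Gamma_x$. By Parseval's
identity,
\[
I(\zeta_x)=\frac12\iint
\frac{|Z_x(\theta)-Z_x(\theta')|^2}{|e^{i\theta}-e^{i\theta'}|^2}
\,d\theta\,d\theta'.
\]
The numerator vanishes unless $\theta$ or $\theta'$ lies in
$\Gamma_x$. The Cauchy-Schwarz inequality therefore gives
$|\av{Z_x(\theta)-Z_x(\theta')}|^2\le
2M\av{|Z_x(\theta)-Z_x(\theta')|^2/\chi}$, and (\ref{overlap}) follows
by integration.

The second estimate concerns the density $\rho=d\bar\eta/dm$. Its
value at $\theta$ is the mean of $\delta/\alpha(x)$ over those $x$ for
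which $\theta\in\Gamma_x$. By Jensen's inequality,
\begin{equation}\label{jensen}
\int\Phi(\rho)\,dm\le\av{\frac\alpha\delta\,\Phi\Bigl(\frac\delta\alpha\Bigr)}
\end{equation}
for every convex $\Phi$. Since $\log[\alpha/\sin(\alpha/2)]$ is convex
and $\av\alpha=\delta$, we get
\begin{equation}\label{entropy}
\int\rho\log\rho\,dm\le\av{\log\frac\delta\alpha}\le J.
\end{equation}

The third estimate is the Lebedev-Milin inequality
\begin{equation}\label{LM}
\log\int e^{2U^\mu}dm\le I(\mu),
\end{equation}
together with its refinement \cite{OPS,Widom}
\begin{equation}\label{OPS}
\log\int e^{2U^\mu}dm\le\frac12I(\mu)\quad\mbox{if}\quad
\int e^{i\theta}e^{2U^\mu}dm=0.
\end{equation}
We combine these with the elementary inequality
\begin{equation}\label{gibbs}
\int\psi f\,dm\le\int f\log f\,dm+\log\int e^\psi dm
\end{equation}
for probability densities $f$. The choice $\psi=2U^{fm}$ and
(\ref{LM}) give the known dual form \cite{Beckner}
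\begin{equation}\label{HLS}
I(fm)\le\int f\log f\,dm .
\end{equation}
In particular, $I(\bar\eta)\le J$.

\subsection{Arbitrary domains}

We now choose the conformal map. A M\"obius map $S$ satisfies
$|Sz-Sz'|^2=|S'(z)S'(z')|\,|z-z'|^2$. Hence, when the fluxes are
transported by $S$, the measure $e^{2U^{\bar\nu}}dm$ is also
transported by $S$, up to a constant factor. By Hersch's lemma
\cite{Hersch,OPS}, a positive measure without atoms on the circle has
a M\"obius image whose center of mass is zero. We may thus assume that
the condition in (\ref{OPS}) holds for $\mu=\bar\nu$. The quantities
$\omega_x,\eta_x,J,X$ are taken in this normalization.

Inequalities (\ref{gibbs}), (\ref{entropy}) and (\ref{OPS}) give
\begin{align*}
2I(\bar\nu)&=2\int U^{\bar\nu}d\bar\eta
+2\int U^{\bar\nu}d(\bar\nu-\bar\eta)\\
&\le\left[J+\frac12I(\bar\nu)\right]
+\left[\frac12I(\bar\nu)+2I(\bar\nu-\bar\eta)\right],
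\end{align*}
so $I(\bar\nu)\le J+2I(\bar\nu-\bar\eta)$. In Appendix \ref{a:flux} we
find that $I(\omega_x-\eta_x)\le1/8$ for every arc. By
(\ref{overlap}), for $p<1/4$,
\[
2I(\bar\nu-\bar\eta)\le4p\left(\sqrt X+\frac1{\sqrt8}\right)^2
\le X+\frac{p}{2(1-4p)}.
\]
The last term equals $\delta/[2(\pi-4\delta)]$. Thus (\ref{basic})
yields
\begin{equation}\label{W1}
\av{W(\Gamma_x)}\ \ge\ \log\frac1{\sin(\delta/2)}-\frac\delta2
\quad\mbox{for}\quad 0<\delta\le\frac12 .
\end{equation}
Since $T>0$, inequalities (\ref{split}) and (\ref{W1}) prove
(\ref{surface}).

\subsection{Nearly circular domains}

The error in (\ref{W1}) does not vanish for the disk. We need a second
bound, whose error is quadratic in the distance from the disk. Below,
$C$ denotes absolute constants. For any choice of the conformal map,
set
\[
H^2=\av{\bigl(\sqrt{\varphi'}-1\bigr)^2}.
\]
We show that if $H^2\le80p$, and $p$ is smaller than an absolute
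constant, then
\begin{equation}\label{W2}
\av{W(\Gamma_x)}\ \ge\ \log\frac1{\sin(\delta/2)}-C\sqrt p\,H^2 .
\end{equation}

We first improve the bound $I(\bar\eta)\le J$. Take
$\Phi(s)=(\sqrt s-1)^2$ in (\ref{jensen}). Since $\alpha/\delta$ is
the mean of $\varphi'$ over $(x-\delta,x+\delta)$,
\[
\int(\sqrt\rho-1)^2dm\le\av{\Phi(\alpha/\delta)}\le H^2 .
\]
Write $\rho=\rho_1+\rho_2$ with $\rho_1=\min(\rho,4)$. Then
$(\rho_1-1)^2\le9\Phi(\rho)$ and $\rho_2\le\frac43\Phi(\rho)$, so
\[
I(\rho_1m)\le\frac12\int(\rho_1-1)^2dm\le\frac92H^2,\qquad
\beta=\int\rho_2\,dm\le\frac43H^2 .
\]
If $\beta>0$, we apply (\ref{HLS}) to $\rho_2/\beta$. Using
(\ref{entropy}) and $s\log s\ge-1/e$, we obtain
\[
I(\rho_2m)\le\beta\int\rho_2\log\rho_2\,dm+\beta^2\log\frac1\beta
\le\beta(J+1).
\]
It follows that
$I(\bar\eta)\le9H^2+\frac83H^2(J+1)\le\frac12J+12H^2$, because $H$ is
small. We give this bound the weight $6\sqrt p$, and the bound
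$I(\bar\eta)\le J$ the weight $1-6\sqrt p$, to get
\begin{equation}\label{eta}
I(\bar\eta)\le(1-3\sqrt p)J+72\sqrt p\,H^2 .
\end{equation}

Next, the equilibrium and uniform profiles have almost the same
average. The calculation is given in Appendix \ref{a:flux}, and the
result is
\begin{equation}\label{diff}
I(\bar\omega-\bar\eta)\le CpH^2 .
\end{equation}
Finally, $I(\bar\nu-\bar\omega)\le2pX$ by (\ref{overlap}). The three
numbers $1-3\sqrt p$, $\sqrt p$, $2p$ have sum at most one, so the
Cauchy-Schwarz inequality gives
\[
I(\bar\nu)\le\frac{I(\bar\eta)}{1-3\sqrt p}
+\frac{I(\bar\omega-\bar\eta)}{\sqrt p}
+\frac{I(\bar\nu-\bar\omega)}{2p}
\le J+X+C\sqrt p\,H^2 .
\]
Together with (\ref{basic}), this proves (\ref{W2}).

\subsection{Expected lifetime}\label{s:life}

Let $\Omega$ be of kind (P) or (S). A window of length $\eps L_0/\pi$
corresponds to $\delta=\eps/\sqrt Q$. For $\eps\le1/2$,
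\begin{equation}\label{gain}
\log\frac{\sin(\eps/2)}{\sin(\delta/2)}
=\int_{\delta/2}^{\eps/2}\cot y\,dy
\ge\cos\frac14\,\log\frac\eps\delta\ge0.48\log Q .
\end{equation}
This gain is larger than the loss in the time to reach the wall, which
is bounded in Appendix \ref{a:wall} by
\begin{equation}\label{loss}
\frac{\pi T}{A^2}\ge\frac{\pi T_B}{A^2}-\frac14\log Q .
\end{equation}
We average (\ref{split}) and use (\ref{ball}), (\ref{gain}) and
(\ref{loss}). This gives
\begin{equation}\label{sum}
\frac\pi A\bigl(\av{E\tau}-E\tau_B\bigr)\ \ge\ \frac15\log Q
+\left[\av{W(\Gamma_x)}-\log\frac1{\sin(\delta/2)}\right].
\end{equation}
By (\ref{W1}), the bracket is at least $-\eps/2$, as asserted in
(\ref{explicit}).

If $\log Q\ge5\eps$, then (\ref{explicit}) already implies
(\ref{main}). Suppose that $\log Q<5\eps$. For $\eps$ below an
absolute constant, Appendix \ref{a:harm} provides a conformal map with
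\begin{equation}\label{HQ}
H^2\le4\left(1-\frac1Q\right)\le4\log Q .
\end{equation}
Also $\eps=\pi p\sqrt Q\le4p$, so $H^2\le80p$ and (\ref{W2}) applies.
The bracket in (\ref{sum}) is then at least $-C\sqrt\eps\,\log Q$. We
choose $\eps_0$ so small that these conditions hold and
$C\sqrt{\eps_0}\le1/10$. This completes the proof of (\ref{main}) and
(\ref{mainplane}).

\subsection{Small window asymptotics}

In this subsection and the next, $\Omega$ is a fixed smooth Riemannian
disk, so $\varphi$ and $U^\sigma$ are smooth, and the error terms
depend on $\Omega$. We write $U^\sigma(\theta)$ for
$U^\sigma(e^{i\theta})$. By (\ref{pyth}),
\[
I(\nu-\sigma)=I(\omega-\sigma)+I(\nu-\omega)-2\int U^\sigma d(\nu-\omega).
\]
The restriction of $U^\sigma-U^\sigma(c)$ to $\Gamma$ has an extension
to $\mathbb D$ with Dirichlet integral $O(\alpha^2)$, obtained by a
cutoff. Hence the last integral is $O(\alpha)\sqrt{I(\nu-\omega)}$. It
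follows that $I(\nu_*-\omega)=O(\alpha^2)$ and
$W(\Gamma)=I(\omega-\sigma)+O(\alpha^2)$. Since
$\alpha=\delta\varphi'(x)+O(\delta^2)$ and $c=\varphi(x)+O(\delta^2)$,
we recover the two-term expansion \cite{Pillay,Grebenkov} in the form
\begin{equation}\label{twoterm}
\frac{\pi E\tau}{A}=\log\frac2\delta-\log\varphi'(x)
-2U^\sigma(\varphi(x))+I(\sigma)+\frac{\pi T}{A^2}+O(\delta).
\end{equation}

Suppose now that $\Omega=f(\mathbb D)$ is planar, and that the second
term in (\ref{twoterm}) does not depend on $x$. Then the harmonic
function $\log|f'|-2U^\sigma$ is constant on the circle, and therefore
in $\mathbb D$. Let $\kappa$ be the curvature of $\p\Omega$, and let
$w$ solve $\Delta w=-1$ with $w=0$ on $\p\Omega$, so that
$d\sigma=|\nabla w|\,ds/A$. On the unit circle,
\[
\frac{\p}{\p r}\log|f'|=\kappa|f'|-1,\qquad
2\frac{\p U^\sigma}{\p r}=\frac{d\sigma}{dm}-1
=\frac{2\pi}{A}|\nabla w|\,|f'|-1 .
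\]
Thus $\kappa=2\pi|\nabla w|/A>0$, and $\Omega$ is convex. Place the
origin inside $\Omega$, and let $P=z\cdot n>0$ be the support
function. The divergence theorem and the identities of Minkowski and
Rellich give
\[
\oint P\,ds=2A,\qquad\oint\kappa P\,ds=L,\qquad
\oint|\nabla w|^2P\,ds=4T .
\]
By the Cauchy-Schwarz inequality and Saint-Venant's inequality
$T\le A^2/8\pi$ \cite{Bandle},
\[
L^2\le2A\oint\kappa^2P\,ds=\frac{32\pi^2T}{A}\le4\pi A .
\]
Hence $\Omega$ is a disk, as asserted in the Introduction.

\subsection{Exit time from the opposite point}

On the boundary, $v$ coincides with the function (\ref{h}).
Integrating $U^{\sigma-\nu_*}$ against $\omega$ shows that
$c_0=\int U^\sigma d\omega-I(\omega)$. For $\theta$ at a fixed
distance from the window, the bound $I(\nu_*-\omega)=O(\alpha^2)$ then
gives
\[
\frac{\pi v(\theta)}{A}=\log\frac2\alpha+\log|e^{i\theta}-e^{ic}|
+U^\sigma(\theta)-U^\sigma(c)+O(\alpha).
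\]
We set $\theta=\varphi(x+\pi)$ and average over $x$. The two terms
with $U^\sigma$ cancel, and we obtain (\ref{opposite}) with
$\Lambda=G(\pi)-G(0)$, where
\begin{equation}\label{G}
G(t)=\av{\log\frac{|e^{i\varphi(x+t)}-e^{i\varphi(x)}|}{|e^{it}-1|}},
\qquad G(0)=\av{\log\varphi'}.
\end{equation}
In Appendix \ref{a:chord} we prove that $G(t)\ge G(0)$ for
$0<t<2\pi$, with equality only if $\varphi$ is a M\"obius map. For a
planar domain, equality thus means that some Riemann map $f$ has
$|f'|$ constant on the circle. Then $f$ is linear and $\Omega$ is a
disk.

\subsection{Range of validity}

Some restriction on $\eps$ is necessary in (\ref{main}). Consider the
ellipse with semi-axes $1+s$ and $(1+s)^{-1}$, and take $\eps=\pi$.
Here $\pi T/A^2=\frac18-\frac14s^2+O(s^3)$. The reflecting arc has
length $O(s^2)$, and moving the mass that $\sigma$ gives it to an
adjacent arc of the same length shows that $W=O(s^4)$. For small $s$
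the ellipse is therefore faster than the disk. We do not know the
largest $\eps$ for which the disk is optimal.

The constant $\log2$ in the expansion of (\ref{surface}) cannot be
increased. For a hyperbolic disk $\sigma=m$, and $T/A^2\to0$ as the
radius tends to infinity.

The result is special to two dimensions. For a circular window of
radius $a$ in three dimensions, the first relative correction to the
MFPT is a positive multiple of $a\log(1/a)$ times the mean curvature
at the window \cite{SSH08,NTT}. The surface average of the mean
curvature tends to zero for flat oblate spheroids of fixed volume, so
the ball is not the fastest.

\appendix

\section{Flux profiles}\label{a:flux}

We first bound $I(\omega-\eta)=I(\eta)-I(\omega)$ for an arc of
half-width $\alpha$. Write $\log(y/\sin y)=\sum_{j\ge1}c_jy^{2j}$ for
$|y|<\pi$, where all $c_j>0$. If $t,t'$ are independent and uniform on
$(-\alpha,\alpha)$, then $-\log|t-t'|$ has mean $\frac32-\log2\alpha$,
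and $[(t-t')/2]^{2j}$ has mean $\alpha^{2j}/[(j+1)(2j+1)]$. Hence
\[
I(\eta)-I(\omega)=\frac32-\log4+\sum_{j=1}^\infty c_j
\left[\frac1{(j+1)(2j+1)}-\frac1{4^j}\right]\alpha^{2j}.
\]
The bracket is positive for $j\ge2$, so the right hand side is a
convex function of $\alpha^2$. It vanishes at $\alpha=\pi$, where
$\eta=\omega=m$. It is therefore at most $\frac32-\log4<\frac18$.

We turn to (\ref{diff}). Since
$\varphi'\le2+2(\sqrt{\varphi'}-1)^2$ and $H^2\le80p$,
\begin{equation}\label{alpha}
\alpha(x)\le2\delta+2\pi H^2\le Cp\le1 .
\end{equation}
With $t=\theta-c(x)$, define the measures of mass zero
\[
d\tilde\omega_x=\frac{\tan(t/2)}{\tan(\alpha/2)}\,d\omega_x,\qquad
d\tilde\eta_x=\frac t\alpha\,d\eta_x .
\]
The measure $\omega_x$ is the image of the arcsine law on $(-1,1)$
under $s\mapsto c+2\arcsin(s\sin\frac\alpha2)$, and $\eta_x$ is the
image of the uniform law under $s\mapsto c+\alpha s$. Therefore, for a
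smooth periodic $\psi$ and almost every $x$,
\[
\frac{d}{dx}\int\psi\,d(\omega_x-\eta_x)
=c'\int\psi'\,d(\omega_x-\eta_x)
+\alpha'\int\psi'\,d(\tilde\omega_x-\tilde\eta_x).
\]
The left hand side is the derivative of an absolutely continuous
periodic function, so its mean is zero. The measure
$\av{c'(\omega_x-\eta_x)+\alpha'(\tilde\omega_x-\tilde\eta_x)}$ thus
annihilates every $\psi'$. It also has mass zero, and so it vanishes.
Consequently
\begin{equation}\label{identity}
\bar\omega-\bar\eta=\av{\zeta_x},\qquad
\zeta_x=(1-c')(\omega_x-\eta_x)-\alpha'(\tilde\omega_x-\tilde\eta_x).
\end{equation}

By (\ref{omega}) and (\ref{alpha}), the density of
$\tilde\omega_x-\tilde\eta_x$ is at most $C(\alpha^2-t^2)^{-1/2}$ in
absolute value. Its mass is zero, so its energy can be computed with
the kernel $\log(\alpha/|e^{it}-e^{it'}|)$. The substitution
$t=\alpha s$ shows that this energy is at most $C$. Hence
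\[
I(\zeta_x)\le C\left[(\varphi_+'-1)^2+(\varphi_-'-1)^2\right].
\]
We apply (\ref{overlap}) with $\chi=1+\varphi_+'+\varphi_-'$. Since
$(s-1)^2/(1+s)\le2(\sqrt s-1)^2$, we have
$\av{I(\zeta_x)/\chi}\le CH^2$. The positions $x$ for which
$\theta\in\Gamma_x$ form an interval of length $2\delta$, and the
integral of $\varphi'_\pm$ over such an interval is at most
$2\max\alpha$. Thus $M\le p+2\max\alpha/\pi\le Cp$, and (\ref{diff})
follows.

\section{Exit time through the entire boundary}\label{a:wall}

In this appendix we prove (\ref{loss}), with a trial function of the
kind used in \cite{Polya,PW}. Let $d$ be the distance to $\p\Omega^*$
in $\Omega^*$, and let $r=\max d$. Denote by $l(t)$ the length of
$\{d=t\}$, and set $a(t)=A-|\{d\le t\}|$, where the area is measured
in $\Omega^*$. Then $a$ is absolutely continuous, $a'=-l$, and
\[
a(0)=A,\qquad a(r)\le0,\qquad|\Omega\cap\{d>t\}|\ge a(t).
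\]

We use two classical bounds on parallel curves. In a planar Jordan
domain with rectifiable boundary,
\begin{equation}\label{nagy}
l(t)\le L-2\pi t\quad\mbox{for almost every }t\in(0,r)
\end{equation}
\cite{Nagy}. On a smooth Riemannian disk of curvature at most $K$, the
Fiala-Hartman inequality \cite{Hartman,Savo} states that $l(0+)=L$ and
$l'\le-(2\pi-Ka)$ on $(0,r)$, in the sense of distributions. For $K=0$
this again gives (\ref{nagy}). With $b=L^2-L_0^2$, both bounds imply
\begin{equation}\label{deficit}
l^2\le b+4\pi a-Ka^2\quad\mbox{almost everywhere.}
\end{equation}
Indeed, in case (P) we have $a\ge A-Lt+\pi t^2$, so
$b+4\pi a\ge(L-2\pi t)^2$. In case (S) the function
$l^2-4\pi a+Ka^2$ is nonincreasing and starts at $b$.

Define
\[
y(s)=\frac{s}{b+4\pi s-Ks^2},\qquad w=\int_{\max(a(d),0)}^Ay(s)\,ds .
\]
The function $w$ is Lipschitz and vanishes on $\p\Omega^*$. The coarea
formula and (\ref{deficit}) give
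\begin{align*}
\int_\Omega w&=\int_{a>0}y(a)\,l\,|\Omega\cap\{d>t\}|\,dt
\ge\int_0^Asy(s)\,ds,\\
\int_{\Omega^*}|\nabla w|^2&=\int_{a>0}y(a)^2\,l^3\,dt
\le\int_0^Asy(s)\,ds .
\end{align*}
Hence $T\ge F(b)=\int_0^Asy(s)\,ds$. In $B$ we have $b=0$, and $w$ is
the exact maximizer, so $F(0)=T_B$. Now
\[
(sy)'=\frac{2bs+4\pi s^2}{(b+4\pi s-Ks^2)^2}\ge4\pi y^2,
\]
and therefore
\[
-F'(b)=\int_0^Ay^2\,ds\le\frac{Ay(A)}{4\pi}=\frac{A^2}{4\pi(b+L_0^2)} .
\]
Integration in $b$ gives $T\ge T_B-(A^2/4\pi)\log Q$, which is
(\ref{loss}).

\section{Harmonic measure of a nearly circular domain}\label{a:harm}

We prove (\ref{HQ}) under the assumption $1-1/Q\le20^{-4}$. Scale
$\Omega$ so that $L=2\pi$. There is an analytic function $g$ without
zeros, in the Hardy space of $\mathbb D$, such that
$|g|^2=dx/d\theta$ on the circle. In case (P), $g^2$ is the derivative
of the Riemann map onto $\Omega^*$. In case (S), we write the metric
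as $e^{2u}|dz|^2$ and take $|g|^2=e^h$, where $h$ is harmonic and
equal to $u$ on the circle. The flat metric $|g|^4|dz|^2$ has
perimeter $2\pi$ and area $A_0=\int_{\mathbb D}|g|^4$. We use
Carleman's inequality \cite{Carleman},
\begin{equation}\label{carleman}
4\pi\int_V|f|^2\le\left(\oint_{\p V}|f|\,|dz|\right)^2,
\end{equation}
for $f$ analytic in a simply connected domain $V$.

We first check that
\begin{equation}\label{A0}
4\pi A_0\ge L_0^2,\quad\mbox{that is,}\quad\frac{A_0}\pi\ge\frac1Q .
\end{equation}
In case (P) this holds because $A_0=|\Omega^*|\ge A$. In case (S) we
follow the proof of Bol's inequality in \cite{Bandle,Suzuki}. The
function $q=u-h$ satisfies $-\Delta q\le Ke^{2u}$. For $t>0$, let
$n(t)$ and $n_0(t)$ be the integrals of $e^{2u}$ and $e^{2h}$ over
$\{q>t\}$. At every regular value $t$,
\[
-Knn'\ge\oint_{q=t}|\nabla q|\oint_{q=t}\frac{e^{2u}}{|\nabla q|}
\ge e^{2t}\left(\oint_{q=t}e^h\right)^2\ge4\pi e^{2t}n_0 .
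\]
In the last step, (\ref{carleman}) is applied to each component of
$\{q>t\}$ with its holes filled. Since $n$ is nonincreasing,
\[
A-A_0\le\int_{q>0}(e^{2q}-1)e^{2h}=\int_0^\infty2e^{2t}n_0\,dt
\le\frac{KA^2}{4\pi},
\]
which is (\ref{A0}).

Let $r_0$ be the inradius of the flat metric. Integrating (\ref{nagy})
gives $A_0\le2\pi r_0-\pi r_0^2$, so
$(1-r_0)^2\le1-1/Q\le20^{-4}$. The exponential map at the incenter is
a local isometry defined on a Euclidean disk of radius $r_0$. By the
Schwarz-Pick lemma, the conformal radius $(1-|z|^2)|g(z)|^2$ is at
least $r_0$ at that point. The conformal radius tends to zero as
$|z|\to1$, and we choose the conformal map so that it is maximal at
$z=0$. Then $g'(0)=0$ and $|g(0)|^2\ge r_0$.

Write $g=g(0)+g_1$, and let
$s^2=\int|g_1|^2dm=1-|g(0)|^2$, so that $0\le s\le1/20$. The function
$g_1$ vanishes to second order at the origin, whence
$\int_{\mathbb D}|g_1|^2\le\pi s^2/3$. By (\ref{carleman}),
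$\int_{\mathbb D}|g_1|^4\le\pi s^4$. Therefore
\[
\frac{A_0}\pi=|g(0)|^4+\frac1\pi\int_{\mathbb D}|2g(0)g_1+g_1^2|^2
\le(1-s^2)^2+\left(\frac{2s}{\sqrt3}+s^2\right)^2\le1-\frac{s^2}2 .
\]
With (\ref{A0}) this gives $s^2\le2(1-1/Q)$. Finally,
\[
H^2=2-2\av{\sqrt{\varphi'}}=2-2\int|g|\,dm\le2-2|g(0)|\le2s^2,
\]
which proves (\ref{HQ}).

\section{The averaged chord}\label{a:chord}

Let $\varphi$ be a smooth orientation preserving diffeomorphism of the
circle. The function $G$ in (\ref{G}) is smooth, even and periodic.
The Fourier series of the logarithmic kernel gives, for $k\ge1$,
\[
G_k=\frac1{2\pi}\int_0^{2\pi}G(t)e^{-ikt}dt
=\frac1{2k}-\sum_{j\ne0}\frac1{2|j|}
\left|\av{e^{ij\varphi(x)-ikx}}\right|^2 .
\]
Let $\gamma_j$ be the Fourier coefficients of
$e^{ik\varphi^{-1}(\theta)}$. Integration by parts and a change of
variable show that $|\av{e^{ij\varphi(x)-ikx}}|=|j\gamma_j|/k$. We now
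compare a Dirichlet integral with a winding number, an idea familiar
from the Steklov problem \cite{HPS}. The function
$e^{ik\varphi^{-1}}$ has modulus one and winding number $k$, so
$\sum_jj|\gamma_j|^2=k$. Hence
\[
G_k=\frac1{2k^2}\sum_j(j-|j|)|\gamma_j|^2\le0,
\]
and
\begin{equation}\label{chord}
G(t)-G(0)=2\sum_{k=1}^\infty|G_k|(1-\cos kt)\ge0 .
\end{equation}
Equality for some $t\in(0,2\pi)$ forces $G_1=0$. Then
$e^{i\varphi^{-1}}$ has no negative frequencies. It is thus a Blaschke
product of degree one, and $\varphi$ is a M\"obius map.

Since the arithmetic mean is at least the geometric mean,
(\ref{chord}) implies
\[
\av{\frac{\sin\frac12[\varphi(x+t)-\varphi(x)]}
{\sqrt{\varphi'(x+t)\varphi'(x)}}}\ge\sin\frac t2
\quad\mbox{for}\quad0<t<2\pi,
\]
with equality only for M\"obius maps. This is the inequality
conjectured in \cite{Tab}, where it is proved that the M\"obius maps
are local minimizers.

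\end{document}
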